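\documentclass{jpsj3}
\usepackage{txfonts}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\title{Interference Pattern between Bound Solitons and Radiation as a Hologram: Determination of the Wave Function from Momentum Distributions Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}
\abst{We prove that the late-time momentum distribution of a solution of the focusing one-dimensional nonlinear Schr\"odinger equation determines the initial wave function up to a translation and a constant phase, provided that the scattering data are generic and contain both solitons and radiation. The radiation need not be small, the number of solitons is arbitrary, and their parameters need not be known. The statement is false without solitons. The proof rests on a rigidity property of bound states, obtained by following their complex poles to imaginary time. We also give the exact asymptotic form of the notched structure found by Fujishima {\it et al.} and the growth rate of the number of notches. For analytic wave packets such as the Gaussian one, an arbitrarily small window of momenta and times determines the state.}
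\kword{nonlinear Schr\"odinger equation, bound solitons, radiation, interference, phase retrieval, inverse scattering, Bose-Einstein condensation}
\begin{document}
\maketitle

\section{Introduction}
The focusing nonlinear Schr\"odinger equation (NLSE),
\begin{equation}
\ii\psi_t=-\frac12\psi_{xx}-|\psi|^2\psi,\label{NLSE}
\end{equation}
governs pulses in optical fibers and elongated Bose-Einstein condensates with attractive interaction.\cite{BEC} According to the inverse scattering method,\cite{ZS,SY} a localized wave packet consists of solitons and radiation. Solitons of equal velocity stay together in a pulsating bound state, whereas the radiation fades in the real space as $t^{-1/2}$. An optical spectrum or a time-of-flight image, however, records the momentum distribution
\begin{equation}
n(k,t)=|\tilde\psi(k,t)|^2,\qquad
\tilde\psi=\frac1{\sqrt{2\pi}}\int\psi\,\ee^{-\ii kx}dx.
\end{equation}

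Fujishima, Okumura, Mine, and Yajima\cite{FOMY} proposed to detect the radiation from a two-soliton bound state through the notches that it produces in $n$. They found the notches numerically and explained them by a qualitative model, in which a pulsating Gaussian interferes with a free wave. Related ideas exist in optics. Gordon\cite{Gordon} treated weak dispersive waves on one soliton perturbatively, and B\"ohm and Mitschke\cite{BM} extracted the soliton content of a pulse numerically from its beats with the radiation. Numerical algorithms also fit a pulse to spectra taken after nonlinear propagation.\cite{Anashkina}

On the rigorous side, Borghese, Jenkins, and McLaughlin\cite{BJM} obtained the long-time behavior of generic solutions in the real space, including bound states. The asymptotic form of $\tilde\psi$ is known for small data\cite{HN} and for the defocusing equation,\cite{Chen} where there are no solitons. Pineau, Ramos, and Taylor\cite{PRT} recently proved that the real-space density $|\psi(x,t)|^2$ determines a solution up to a phase. They use the fact that two solutions of equal density obey the same linear equation. Equal momentum distributions give no such relation. Indeed, for a free particle $n$ is constant in time and says nothing about the phase of $\tilde\psi$.

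In this paper, we go from the detection of radiation to the determination of the whole state. We prove that the late-time momentum distribution fixes every eigenvalue and, up to a translation and a constant phase, every norming constant and the complex reflection coefficient. The pattern is thus a hologram in the sense of Gabor,\cite{Gabor} with the solitons as the reference wave. The difficulty is that this reference wave is itself unknown. To our knowledge, no uniqueness theorem of this kind has been given for the NLSE.

Section 2 contains the fringe law, the count of the notches, and the uniqueness theorem. In \S 3, we reduce the data to a finite window and check the hypotheses for realistic wave packets. We conclude in \S 4, and the longer proofs are given in two appendices.

\section{Theory and Analytical Results}
We follow the conventions of Borghese {\it et al.}\cite{BJM} Let $H^{1,1}$ be the space of functions $f$ with $f,f_x,xf\in L^2$, and write $\|\cdot\|$ for the $L^2$ norm. For $\psi_0=\psi(\cdot,0)\in H^{1,1}$, consider
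\begin{equation}
\Psi_x=\begin{pmatrix}-\ii\zeta&\psi_0\\-\psi_0^*&\ii\zeta\end{pmatrix}\Psi.\label{ZS}
\end{equation}
The solution that behaves as $(\ee^{-\ii\zeta x},0)$ at $-\infty$ behaves as $(a\ee^{-\ii\zeta x},b\ee^{\ii\zeta x})$ at $+\infty$, and $r=b/a$ is the reflection coefficient. We call $\psi$ {\it generic} if $a(\zeta)$ has no real zeros and its zeros in the upper half-plane are simple. There are then finitely many such zeros, the eigenvalues
\[
\zeta_j=-\frac{v_j}2+\ii\eta_j,\qquad j=1,\dots,N,
\]
with norming constants $c_j\ne0$. The velocities $v_j$ may coincide. Moreover, $r\in H^{1,1}$, and the data $(r,\zeta_j,c_j)$ determine $\psi$. The transformation
\begin{equation}
\psi(x,t)\longmapsto\ee^{\ii\theta}\psi(x-x_0,t),\qquad\theta,x_0\in\mathbb R,\label{sym}
\end{equation}
multiplies $r(\zeta)$ by $\ee^{-\ii\theta-2\ii\zeta x_0}$, and $c_j$ by the same factor at $\zeta=\zeta_j$. It leaves $n$ unchanged, so this ambiguity is unavoidable.

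We first describe the soliton part. For each soliton velocity $v$, let $S_v$ be the reflectionless solution whose eigenvalues are the $\zeta_j$ with $v_j=v$ and whose norming constants are
\begin{equation}
\hat c_j=c_j\prod_{v_l>v}\left(\frac{\zeta_j-\zeta_l}{\zeta_j-\zeta_l^*}\right)^2
\exp\left[\frac{\ii}{\pi}\int_{-\infty}^{-v/2}\frac{\log(1+|r(s)|^2)}{s-\zeta_j}ds\right].\label{chat}
\end{equation}
It is the Galilei transform of a bound state at rest, $B_v$, that is, of a reflectionless solution with simple imaginary eigenvalues. The Fourier transform of $\psi_{\rm sol}=\sum_vS_v$ is
\begin{equation}
U(k,t)=\sum_v\ee^{-\ii(kv-v^2/2)t}\,\tilde B_v(k-v,t).\label{U}
\end{equation}
Time evolution only rotates the phases of the norming constants of $B_v$. Hence $B_v$ moves linearly on a torus of profiles, which are nonzero and have uniform exponential decay [see eq.~(\ref{tau})]. It follows that $\tilde B_v$ is bounded and real analytic in $k$. It is also almost periodic in $t$, with frequencies in a countable set independent of $k$.

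The radiation part is described by
\begin{equation}
\nu(k)=\frac1{2\pi}\log\left(1+|r(-k/2)|^2\right),\qquad
\Theta=-\frac12k^2t+\nu(k)\log t,\label{nu}
\end{equation}
and by the amplitude $W(k)$ with $|W|^2=\nu$ and
\begin{align}
\arg W={}&\frac\pi2+\arg\Gamma(-\ii\nu)-\arg r(-k/2)\nonumber\\
&-4\sum_{v_j>k}\arg(k+2\zeta_j)-2\int_k^\infty\log(q-k)\,d\nu(q).\label{W}
\end{align}

\medskip\noindent{\bf Result 1 (fringe law).} {\it For a generic solution, $\|\tilde\psi-U-W\ee^{\ii\Theta}\|\to0$ as $t\to\infty$. Consequently, $\int|n-n_{\rm as}|dk\to0$, where}
\begin{equation}
n_{\rm as}=|U|^2+\nu+2\,\re\left(U^*W\ee^{\ii\Theta}\right).\label{fringe}
\end{equation}

This is a consequence of the real-space asymptotics\cite{BJM} and the conservation of the norm, as shown in Appendix A. It replaces the model formula of Fujishima {\it et al.}, whose fringe factor is $\cos(k^2t/2)$. The true radiation amplitude is complex, and its phase drifts as $\nu\log t$.

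Next, we count the notches in a window $I=[k_1,k_2]$ with $0<k_1<k_2$. A notch of depth $\delta$ is a subinterval containing a point at which $\sqrt n$ is lower, by at least $\delta$, than at both ends. Let $\mathcal N_\delta(t)$ be the largest number of nonoverlapping notches of depth $\delta$ in $I$.

\medskip\noindent{\bf Result 2 (number of notches).} {\it Let $\psi$ be generic, with $N\ge1$ and all $v_j=0$. If $r\equiv0$, then $\mathcal N_\delta(t)$ is bounded in $t$ for each $\delta>0$. If $\nu>0$ almost everywhere in $I$, then}
\begin{equation}
\lim_{\delta\to0}\,\limsup_{t\to\infty}\left|\frac{\mathcal N_\delta(t)}t-\frac{k_2^2-k_1^2}{4\pi}\right|=0.\label{count}
\end{equation}

The proof is also in Appendix A. The growth rate depends neither on the bound state nor on the strength of the radiation.

We now state the main result. From here on, a prime labels the quantities of a second solution and never denotes a derivative.

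\medskip\noindent{\bf Result 3 (uniqueness).} {\it Let $\psi$ be generic, with $N\ge1$ and $r\not\equiv0$, and let $\psi'$ be any generic solution. If}
\begin{equation}
\lim_{t\to\infty}\int_{-\infty}^\infty|n(k,t)-n'(k,t)|\,dk=0,\label{same}
\end{equation}
{\it then $\psi'(x,t)=\ee^{\ii\theta}\psi(x-x_0,t)$ for all $x$ and $t$, with real constants $\theta$ and $x_0$.}
\medskip

The pattern (\ref{fringe}) does not change when $U$ and $W$ are multiplied by an arbitrary common phase factor $m(k)$. This infinite-dimensional ambiguity is removed by the following property, proved in Appendix B.

\medskip\noindent{\bf Rigidity of bound states.} {\it Let $B$ and $B'$ be bound states at rest, each with any positive number of solitons. Suppose that $\tilde B'(k,t)=m(k)\tilde B(k,t)$ for almost all real $k$ and all real $t$, where $|m|=1$. Then $B'(x,t)=\ee^{\ii\theta}B(x-x_0,t)$ with real $\theta$ and $x_0$.}
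\medskip

To prove Result 3, we first separate the terms of eq.~(\ref{fringe}) by the logarithmic mean
\[
\langle f\rangle=\lim_{T\to\infty}\frac1{\log T}\int_1^Tf(t)\frac{dt}t.
\]
For real $\omega$ and $\mu$, the integral $\int_1^T\ee^{\ii\omega t}t^{\ii\mu-1}dt$ is bounded in $T$ unless $\omega=\mu=0$. An almost periodic function $f$ is a uniform limit of trigonometric polynomials. Therefore $\langle f\rangle$ is its usual mean value, and $\langle ft^{\ii\mu}\rangle=0$ for $\mu\ne0$.

At fixed $k$, the difference $D=n_{\rm as}-n'_{\rm as}$ is a finite sum $\sum_\mu f_\mu(t)t^{\ii\mu}$. Here the $f_\mu$ are almost periodic, and $\mu$ runs over the distinct numbers among $0,\pm\nu,\pm\nu'$. Hence
\[
\langle D^2\rangle=\sum_\mu\langle|f_\mu|^2\rangle.
\]
Since $D$ is bounded, Result 1 and eq.~(\ref{same}) give $\int D^2dk\to0$. By Fatou's lemma, $\langle D^2\rangle=0$ for almost every $k$. An almost periodic function of zero mean square vanishes, so every $f_\mu$ is identically zero for these $k$. The terms with $\mu>0$ yield
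\begin{equation}
U^*W\,t^{\ii\nu}=U'^*W'\,t^{\ii\nu'}.\label{cross}
\end{equation}
Thus the nonlinear phase drift separates the interference term from its complex conjugate, which is the twin image of holography.

Next, we identify the solitons. Fix $t_0>0$ so large that the $S_v$ are well separated and $U(\cdot,t_0)\not\equiv0$. The zeros of this analytic function are isolated, so $W(k)U(k,t_0)\ne0$ on a set of positive measure. Almost everywhere on this set, $f_\nu\equiv0$ forces $\nu'=\nu$ and $U'(k,t)=(W'/W)U(k,t)$, with $|W'/W|=1$. The identities
\[
U'(k,t)U(k,t_0)=U(k,t)U'(k,t_0),\qquad|U'|^2=|U|^2
\]
then extend by analyticity to all real $k$. Hence $U'=m(k)U$, where $m=U'(k,t_0)/U(k,t_0)$ has modulus one.

For all but countably many $k$, the terms of $U$ and $U'$ that belong to different velocities in eq.~(\ref{U}) have disjoint sets of frequencies. An almost periodic function is determined by its Fourier coefficients. Therefore the two solutions have the same soliton velocities, and
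\[
\tilde B'_v(k-v,t)=m(k)\tilde B_v(k-v,t)
\]
for each $v$. The rigidity property, applied to one $v$, shows that $m(k)=\ee^{\ii\theta-\ii kx_0}$ for some real $\theta$ and $x_0$. Transformation (\ref{sym}) multiplies $U$ and $W$ by exactly this factor. After applying it to $\psi$, we have $S'_v=S_v$ for all $v$. The eigenvalues and the constants $\hat c_j$ thus agree.

Finally, eq.~(\ref{cross}) at $t=t_0$ now gives $\nu'=\nu$ and $W'=W$ almost everywhere. Equations (\ref{nu}) and (\ref{W}) give $r'=r$, and eq.~(\ref{chat}) gives $c'_j=c_j$. The scattering data coincide, which proves Result 3.

Once $U$ has been identified, the same averaging recovers the radiation explicitly:
\begin{equation}
\nu=\langle n\rangle-\langle|U|^2\rangle,\qquad
W\langle|U|^2\rangle=\langle n\,U\ee^{-\ii\Theta}\rangle.
\end{equation}
The second formula holds where $\nu>0$, and the means converge in $L^1$ on bounded intervals of $k$.

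\section{Experimental Feasibility}
A time-of-flight image gives $n(k,t)$ if the interaction is switched off at the time $t$ of release. A real experiment covers only a bounded range of momenta and times. For well-localized packets, this causes no loss of information.

We call $\psi$ {\it exponentially localized} if $\ee^{\epsilon|x|}\psi_0\in L^1$ for some $\epsilon>0$. We call it an {\it analytic packet} if, for some $\epsilon>0$, $\psi_0$ is holomorphic and bounded by $C\ee^{-\epsilon|x|}$ in the region $|\im x|<\epsilon(1+|\re x|)$.

\medskip\noindent{\bf Result 4 (finite windows).} {\it In Result 3, condition (\ref{same}) can be replaced by either of the following.}

(i) {\it Both solutions are exponentially localized, and $\int_I|n-n'|dk\to0$ for one interval $I$ of positive length.}

(ii) {\it Both are analytic packets, and $n=n'$ on some nonempty open set of points $(k,t)$ with $t>0$.}
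\medskip

In case (i), $a$ and $b$ are analytic near the real axis, so $r$ and $\nu$ are real analytic. In particular, $W\ne0$ almost everywhere in $I$. The proof of Result 3 applies on $I$. After transformation (\ref{sym}), it gives $S'_v=S_v$ for all $v$, and $W'=W$ almost everywhere in $I$. By analyticity, $\nu'=\nu$ on the whole line. Equation (\ref{W}) then gives $r'(-k/2)=r(-k/2)$ on $I$, and hence everywhere. Equation (\ref{chat}) again gives $c'_j=c_j$.

For case (ii), we use the parameter method of Angenent.\cite{Angenent} The map from $\psi(\cdot,0)$ to $\psi(\cdot,1)$ is real analytic on $H^{1,1}$. Indeed, solutions are global, and on short time intervals they are fixed points of a contraction that is polynomial in $\psi$ and $\psi^*$. For an analytic packet, $s\,\ee^{\ii vx}\psi_0(sx)\in H^{1,1}$ depends analytically on $s>0$ and $v\in\mathbb R$. By the scaling and Galilei symmetries, this initial condition evolves into
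\[
\phi(x,t)=s\,\ee^{\ii vx-\ii v^2t/2}\,\psi\bigl(s(x-vt),s^2t\bigr).
\]
Since $|\tilde\phi(0,1)|^2=n(-v/s,s^2)$, the function $n$ is jointly real analytic for $k\in\mathbb R$ and $t>0$. The same holds for $n'$. They therefore agree for all $k$ and all $t>0$, and Result 3 applies.

Let us check the hypotheses for the packets that are easiest to prepare. Suppose that $\psi_0\in H^{1,1}$ is smooth and positive with a single hump, and put $\mathcal A=\int\psi_0dx$. Klaus and Shaw\cite{KS} proved that its eigenvalues are imaginary and simple. Their number is that of the integers $j\ge1$ with $(j-\frac12)\pi<\mathcal A$.

Real zeros of $a$ are easily located. For real $\zeta\ne0$, the Bloch vector of $\Psi$ in eq.~(\ref{ZS}) precesses about the axis $(0,-\psi_0,\zeta)$. Its angle with this axis changes by at most the total turning of the axis, which is $2\arctan(\max\psi_0/|\zeta|)<\pi$. The vector cannot pass from one pole to the other, so $a(\zeta)\ne0$. At $\zeta=0$, we have $a=\cos\mathcal A$ and $b=-\sin\mathcal A$. Hence Result 3 applies whenever
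\begin{equation}
\mathcal A>\frac\pi2,\qquad\frac{2\mathcal A}\pi\notin\mathbb Z.
\end{equation}

The Gaussian $2\ee^{-x^2/2}$ simulated by Fujishima {\it et al.} has $\mathcal A=2\sqrt{2\pi}$, which lies between $3\pi/2$ and $2\pi$. It is an analytic packet with two bound solitons and nonzero radiation, and Results 1--4 all apply. They also apply to $M\,\mathrm{sech}\,x$ with $M>\frac12$ and $2M\notin\mathbb Z$. In that case, the scattering data of Satsuma and Yajima\cite{SY} give
\[
\nu(k)=-\frac1{2\pi}\log\left[1-\sin^2(\pi M)\,\mathrm{sech}^2\frac{\pi k}2\right].
\]
Near $M=2$, the radiated norm is quadratic in $M-2$, whereas the fringe amplitude $2|U|\sqrt\nu$ is linear in $|M-2|$. To use this gain, the imaging system must resolve the fringe spacing, which is asymptotically $2\pi/(|k|t)$.

\section{Discussion and Summary}
The soliton in Result 3 is indispensable. If $N=0$ and $r\not\equiv0$, Result 1 gives $n\to\nu$ in $L^1$. The solutions $\psi(x,t)$ and $\psi(x,t+s)$ then satisfy eq.~(\ref{same}). For $s\ne0$, their reflection coefficients differ by the factor $\ee^{2\ii\zeta^2s}$, which transformation (\ref{sym}) cannot produce.

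Our results have the following limits. We have not treated multiple eigenvalues or real zeros of $a$. We have also not decided whether a pure multisoliton is determined by $n$, since our proof uses the radiation to make $m$ independent of time. Finally, Results 3 and 4 concern exact data and give no error bound in the presence of noise. Result 4, which relies on analytic continuation, should not be expected to be stable for very small windows.

In summary, the notched structure in the momentum space obeys the law (\ref{fringe}), and for bound solitons at rest the notches multiply at the universal rate (\ref{count}). When a generic wave packet contains both solitons and radiation, this structure determines the complex wave function up to its position and overall phase.

\appendix
\section{}
In this appendix, we prove Results 1 and 2. Put $W_t=Wt^{\ii\nu}$ and
\[
\psi_{\rm rad}(x,t)=(\ii t)^{-1/2}\ee^{\ii x^2/2t}\,W_t(x/t).
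\]
We use two cases of the main theorem of Borghese {\it et al.},\cite{BJM} rewritten in the variable $k=x/t$. For a generic solution and $t\to\infty$,
\begin{align}
\psi&=S_v+O(t^{-1/2})&&\text{for }|x-vt|\le d,\label{tube}\\
\psi&=\psi_{\rm rad}+O(t^{-3/4})&&\text{for }x/t\in K.\label{cone}
\end{align}
Both estimates are uniform, for any fixed $d$ and any compact interval $K$ free of soliton velocities. In that theorem, the upper limit of the integral in eq.~(\ref{chat}) is $-x/2t$. Replacing it by $-v/2$ changes eq.~(\ref{tube}) only by $O(1/t)$. We also use the trace formula\cite{FT}
\[
\|\psi\|^2=4\sum_j\eta_j+\int\nu\,dk=\sum_v\|S_v\|^2+\|\psi_{\rm rad}\|^2.
\]

Given $\epsilon>0$, choose $d$ so that each $S_v$ has squared norm less than $\epsilon$ outside $|x-vt|\le d$. Choose also a finite union $K$ of intervals as above, outside which $\int\nu\,dk<\epsilon$. For large $t$, the regions in eqs.~(\ref{tube}) and (\ref{cone}) are disjoint. Let $\phi$ equal $S_v$ or $\psi_{\rm rad}$ on the respective regions and vanish elsewhere. On their union, $\psi-\phi$ has norm $O(t^{-1/4})$. By the trace formula, the squared norm of $\psi$ on the complement is at most $(N+1)\epsilon+o(1)$. Moreover, $\|\phi-\psi_{\rm sol}-\psi_{\rm rad}\|\le(N+1)\sqrt\epsilon$. Since $\epsilon$ is arbitrary,
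\[
\|\psi-\psi_{\rm sol}-\psi_{\rm rad}\|\to0.
\]

The passage to the momentum space is the standard one.\cite{HN,Chen} Completing the square gives
\[
\tilde\psi_{\rm rad}=\ee^{-\ii k^2t/2}\,\ee^{(\ii/2t)\partial_k^2}W_t.
\]
The operator $\ee^{(\ii/2t)\partial_k^2}$ is unitary and changes a function $f$ by at most $t^{-1/2}\|\partial_kf\|$ in norm. Approximate $W$ in $L^2$ by a smooth function $V$ of compact support. Since $\partial_k\nu\in L^2$, we have $\|\partial_k(Vt^{\ii\nu})\|=O(\log t)$. Thus
\[
\limsup_{t\to\infty}\|\tilde\psi_{\rm rad}-W\ee^{\ii\Theta}\|\le2\|W-V\|,
\]
and Result 1 follows.

For Result 2, put $A=\sqrt n$, so that $\|\partial_kA\|\le\|x\psi\|$. Each notch contributes at least $2\delta$ to $\int|\partial_kA|dk$. If $r\equiv0$, then $\|x\psi\|$ is bounded, and so is $\mathcal N_\delta$. In general $\|x\psi\|=O(t)$, because its time derivative is at most $\|\psi_x\|$, which the conservation laws keep bounded.

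Suppose that $\nu>0$ almost everywhere in $I$, and put $\mathcal P=t(k_2^2-k_1^2)/4\pi$. Fix an integer $p\ge2$ and cut $I$ into blocks $J$ across which $k^2t/2$ increases by $2\pi p$. There are $\mathcal P/p+O(1)$ blocks, with lengths of order $1/t$, and a remainder of length $O(1/t)$. Choose $k_J\in J$ and define
\[
A_J(k)=\left|U(k_J,t)+W_t(k_J)\ee^{-\ii k^2t/2}\right|,\qquad e_J=A-A_J.
\]
On $I$, the function $U$ is Lipschitz uniformly in $t$, $W$ is continuous, and $\nu$ is H\"older continuous. Result 1 therefore gives $\sum_J\|e_J\|_J^2\to0$, where $\|\cdot\|_J$ is the norm of $L^2(J)$. We also have $\sum_J\|\partial_ke_J\|_J^2=O(t^2)$. Summing the inequality
\[
\sup_J|e_J|^2\le|J|^{-1}\|e_J\|_J^2+2\|e_J\|_J\|\partial_ke_J\|_J
\]
yields $\sum_J\sup|e_J|^2=o(t)$. Hence $|e_J|<\delta/4$ on all but $o(t)$ blocks. The other blocks and the remainder have total length $o(1)$. By the Schwarz inequality, the variation of $A$ on them is $o(t)$, so they contain $o(t)$ notches.

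In a block with $|e_J|<\delta/4$, each notch has a minimum of $A_J$ in its interior, so there are at most $p$ notches. There are at least $p-1$ if $|U(k_J,t)|\ge\delta$ and $|W(k_J)|\ge\delta$, because $A_J$ then oscillates by at least $2\delta$. The functions $U(\cdot,t)$ lie in a compact family of nonzero analytic functions. By Dini's theorem, the measure of the part of $I$ where $\min(|U|,|W|)\le2\delta$ tends to zero with $\delta$, uniformly in $t$. The fraction of blocks that violate the last two conditions is thus at most $\epsilon(\delta)$ for large $t$, where $\epsilon(\delta)\to0$. Finally, at most one notch straddles each block boundary. All limit points of $\mathcal N_\delta/\mathcal P$ therefore lie between $(1-1/p)[1-\epsilon(\delta)]$ and $1+1/p$. Letting $p\to\infty$ and $\delta\to0$ proves eq.~(\ref{count}).

\section{}
In this appendix, we prove the rigidity of bound states. The behavior of $\tilde B$ at large $k$ records the complex poles of $B$. At large imaginary time, the bound state breaks up and these poles become explicit. The description of solitons by their poles is classical,\cite{Thickstun} and our comparison of exponentials follows that used for line solitons of the Kadomtsev-Petviashvili equation.\cite{BK}

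\medskip\noindent{\it Form of a bound state.}
Let $B$ have the eigenvalues $\ii\eta_1,\dots,\ii\eta_N$. The first row of the solution of the reflectionless Riemann-Hilbert problem\cite{BJM} is
\[
\left(\frac{P(\zeta)}{\prod_j(\zeta-\ii\eta_j)},\ \frac{Q(\zeta)}{\prod_j(\zeta+\ii\eta_j)}\right).
\]
Here $P$ is a monic polynomial of degree $N$, and $Q=(B/2\ii)\zeta^{N-1}+\cdots$. The residue conditions read $P=g\,\ee^{2\ii(\zeta x+\zeta^2t)}Q$ at the $2N$ points $\zeta=\pm\ii\eta_j$, with a nonzero constant $g$ at each point. This linear system is uniquely solvable for real $x$ and $t$.

Let $\lambda_1<\dots<\lambda_{2N}$ be the numbers $\pm2\eta_j$, and put $E_l=\exp(\lambda_lx-\ii\lambda_l^2t/2)$. Cramer's rule and the Laplace expansion give
\begin{equation}
B=\frac{\tau_{N-1}}{\tau_N},\qquad\tau_p=\sum_{|L|=p}C_L\prod_{l\in L}E_l,\label{tau}
\end{equation}
where $L$ runs over subsets of $\{1,\dots,2N\}$. Each $C_L$ is a nonzero multiple of a product of two Vandermonde determinants, so $C_L\ne0$. We write $\tau=\tau_N$. It has no zeros with $x$ and $t$ both real.

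We need three consequences for complex $x$ and $t$.

(a) For large $|\re x|$, one term dominates each $\tau_p$. Since $\lambda_N<0<\lambda_{N+1}$, we have $\tau\ne0$ and $|B|\le C\ee^{-c|\re x|}$ there, uniformly in $\im x$ and locally uniformly in $t$. In particular, $\tau(\cdot,t)$ has finitely many zeros in each horizontal strip.

(b) By Dirichlet's approximation theorem, there are $y_j\to\infty$ such that $\ee^{\ii\lambda y_j}\to1$ for all the exponents $\lambda$ of $B$ and $B'$. Hence $\tau_p(x\pm\ii y_j,t)\to\tau_p(x,t)$ locally uniformly, and likewise for $\tau'_p$.

(c) At a real time, let $f$ be a linear combination of real translates of $B$ and $B'$. If $f$ has no pole in $\im x<0$, then $f=0$. Indeed, $f(\cdot-\ii y_j)$ is bounded in $L^1$ by (a) and (b). Shifting the contour gives $\tilde f(k)=O(\ee^{-ky_j})$. Thus $\tilde f$ vanishes for $k>0$, and everywhere by analyticity.

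\medskip\noindent{\it Continuation of the poles.}
A {\it branch} of $\tau$ is a holomorphic function $X(t)$ with $\tau(X(t),t)\equiv0$. By the Weierstrass preparation theorem, the zero set of $\tau$ in $\mathbb C^2$ is locally the graph of a single branch, except at a discrete set of points. We call a real time $t_0$ {\it regular} if no exceptional point of $\tau$ or $\tau'$ has $\re t=t_0$. All but countably many real times are regular.

Every branch at a regular time continues along the whole half-line $t=t_0+\ii T$, $T\ge0$. To see this, suppose that it has been continued for $T<T_1$, and put $t_1=t_0+\ii T_1$. Choose a line $\im x=y_0$ on which $\tau(\cdot,t_1)\ne0$. By (a) and (b), the lines $\im x=y_0\pm y_j$ are free of zeros for all large $j$ and all $t$ in a fixed neighborhood of $t_1$. The branch cannot cross these lines, and its real part is bounded by (a). It therefore accumulates at a zero of $\tau(\cdot,t_1)$, and the local graph at that zero continues it beyond $t_1$. By Rouch\'e's theorem, the multiplicity of the zero is constant along the path.

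\medskip\noindent{\it Large imaginary time.}
Writing $\re x=-uT$, we have
\[
|E_l|=\exp\left\{\frac T2\left[(\lambda_l-u)^2-u^2\right]\right\}.
\]
Let $h(u)$ be the difference between the $N$th and $(N+1)$th largest of the numbers $(\lambda_l-u)^2/2$. One term of $\tau$ exceeds every other by at least a constant times $\ee^{Th(u)}$. The function $h$ is continuous and consists of finitely many linear pieces of nonzero slope. It vanishes only at
\[
u_l=\frac12(\lambda_l+\lambda_{l+N}),\qquad l=1,\dots,N.
\]
Hence $h(u)\ge c\min_l|u-u_l|$ with $c>0$. All zeros of $\tau$ therefore lie in the strips $|\re x+u_lT|\le d$, for a fixed $d$. These strips are disjoint for large $T$.

In the $l$th strip, $\tau_{N-1}$ is dominated by the term with
\[
L_0=\{1,\dots,l-1\}\cup\{l+N+1,\dots,2N\},
\]
and $\tau$ by the two terms with $L_0\cup\{l\}$ and $L_0\cup\{l+N\}$. Put $w=\lambda_{l+N}-\lambda_l$. Then, as $T\to\infty$,
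\[
\frac1B=E_l\left[\alpha+\beta\,\ee^{w(x-\ii u_lt)}+o(1)\right]
\]
with constants $\alpha,\beta\ne0$, uniformly for $|\re x+u_lT|\le d+1$. By Cauchy's estimate, the $x$ derivative of the error is also $o(1)$ in the original strip.

A branch eventually stays in one strip, and the roots of $\alpha+\beta\ee^{wY}=0$ are simple and uniformly separated. The branch is therefore a simple zero of $\tau$. Its position and its residue $\rho=\tau_{N-1}/\partial_x\tau$ satisfy
\begin{align}
X&=\frac{\ii}2(\lambda_l+\lambda_{l+N})t+Y+o(1),\qquad\ee^{wY}=-\frac\alpha\beta,\label{pos}\\
\rho&=-\frac{1+o(1)}{w\alpha}\,\ee^{-\lambda_lY}\ee^{-\ii\lambda_l\lambda_{l+N}t/2}.\label{res}
\end{align}
In particular, all poles of $B$ at a regular time are simple, and $\rho\not\equiv0$ on each branch. If $X$ and $X+s$ are both branches of $\tau$, with $s$ constant, they end in the same strip. Their residues $\rho$ and $\rho_s$ then obey
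\begin{equation}
s\in\frac{2\pi\ii}w\mathbb Z,\qquad\frac{\rho_s}\rho\to\ee^{-\lambda_ls}.\label{par}
\end{equation}

\medskip\noindent{\it Expansion at large momentum.}
Write $[p]$ for $\ee^{-\ii kp}$, where $p\in\mathbb C$. Consider the formal sums $\sum a_p[p]$ that have finitely many terms above each horizontal line. They form a ring, with $[p][q]=[p+q]$ and the conjugation $(a[p])^*=a^*[-p^*]$. The leading term of a sum is the leftmost of its highest terms. Leading terms multiply, so the ring has no zero divisors.

At a regular time, shifting the Fourier integral downward gives the asymptotic expansion
\[
\tilde B(k,t)\sim-\ii\sqrt{2\pi}\,R_t,\qquad R_t=\sum_{\im p<0}\rho(p)\,[p],
\]
as $k\to+\infty$. The sum runs over the poles $p$ of $B(\cdot,t)$, with residues $\rho(p)$. Truncating it at a pole-free line $\im p=-y$ leaves an error $O(\ee^{-ky})$. Such expansions respect products and conjugation. They are unique, since a nonzero trigonometric polynomial does not tend to zero. By (c), $R_t$ and $R'_t$ are nonzero.

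Fix a regular time $t_0$. The hypothesis implies $\tilde B(k,t_0)\tilde B'(k,t)=\tilde B'(k,t_0)\tilde B(k,t)$ and $|\tilde B'|=|\tilde B|$. For every regular $t$, we therefore have
\begin{equation}
R_{t_0}R'_t=R'_{t_0}R_t,\qquad R'_{t_0}R'^*_{t_0}=R_{t_0}R_{t_0}^*.\label{RR}
\end{equation}

\medskip\noindent{\it Selection of parallel poles.}
Let $\Lambda\subset\mathbb C$ be the countable additive group generated by the poles that occur in $R_{t_0}$ and $R'_{t_0}$. Let $X$ be the branch through one of the poles in $R_{t_0}$, defined on a disk $\Delta$ centered at $t_0$. Let $\Sigma$ be the set of $s\in\Lambda$ for which $X+s$ is a branch of $\tau$ and $\im[X(t_0)+s]<0$. Denote the residue on this branch by $\rho_s(t)$. Define $\Sigma'$ and $\rho'_s$ in the same way from $\tau'$, with the same $X$. At real times, none of these branches crosses the real axis.

The nonexceptional parts of the two zero sets are covered by countably many graphs of branches $X_i$ over disks. If $X_i-X$ is not constant, it takes values in $\Lambda$ at only countably many times. Hence, for all real $t\in\Delta$ outside a countable set, every pole in $X(t)+\Lambda$ lies on a branch $X+s$. Multiplication by $R_{t_0}$ or $R'_{t_0}$ preserves the cosets of $\Lambda$. Keeping only the coset $X(t)+\Lambda$ in the first of eqs.~(\ref{RR}), we obtain
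\begin{equation}
R_{t_0}\sum_{s\in\Sigma'}\rho'_s(t)[s]=R'_{t_0}\sum_{s\in\Sigma}\rho_s(t)[s].\label{coset}
\end{equation}
Each coefficient of this equation is a finite linear relation among residues, with constant coefficients. It holds for uncountably many $t$, so it persists under continuation along $t=t_0+\ii T$.

Since $0\in\Sigma$, the right-hand side is not identically zero, and $\Sigma'$ is not empty. By eq.~(\ref{par}), each of $\Sigma$ and $\Sigma'$ lies in a vertical arithmetic progression. Both are bounded above, so they have highest elements $s_1$ and $s_2$, respectively. The leading terms of eq.~(\ref{coset}) give $\rho'_{s_2}=m_0\rho_{s_1}$ with a constant $m_0\ne0$.

The branch $X+s_1$ of $\tau$ and the branch $X+s_2$ of $\tau'$ thus differ by a constant and have proportional residues. By eqs.~(\ref{pos}) and (\ref{res}), their pairs $(\lambda_l,\lambda_{l+N})$ have the same sum and the same product. The pairs therefore coincide. Put
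\[
z=[-2\pi\ii/w],\qquad\omega=\ee^{2\pi\ii\lambda_l/w},
\]
so that $z^*=z$ and $|\omega|=1$. Divide eq.~(\ref{coset}) by $\rho_{s_1}$ and let $T\to\infty$ in each coefficient. By eq.~(\ref{par}),
\[
m_0[s_2]\,F_2(\omega z)\,R_{t_0}=[s_1]\,F_1(\omega z)\,R'_{t_0}.
\]
Here $F_1$ and $F_2$ are power series with constant term 1. Their $j$th coefficients are 1 or 0, according to whether or not $s_1-2\pi\ii j/w\in\Sigma$ and $s_2-2\pi\ii j/w\in\Sigma'$, respectively. With $x_0=s_2-s_1$ and $G=F_2/F_1$, this becomes
\begin{equation}
R'_{t_0}=m_0[x_0]\,G(\omega z)\,R_{t_0}.\label{G}
\end{equation}

\medskip\noindent{\it Conclusion.}
Insert eq.~(\ref{G}) into the second of eqs.~(\ref{RR}) and cancel $R_{t_0}R_{t_0}^*$. We find
\[
|m_0|^2\,[x_0-x_0^*]\,G(\omega z)\,G(\omega^*z)=1.
\]
The leading term shows that $|m_0|=1$ and that $x_0$ is real. The series $G(y)=1+\sum_{j\ge1}g_jy^j$ has integer coefficients. If $G\ne1$, its first nonzero coefficient $g_J$ is a difference of coefficients of $F_2$ and $F_1$, so $g_J=\pm1$. The terms in $z^J$ and $z^{2J}$ then give
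\[
\re\omega^J=0,\qquad2g_{2J}\,\re\omega^{2J}+1=0.
\]
The first equation implies $\omega^{2J}=-1$. The second then gives $g_{2J}=\frac12$, which is not an integer. Hence $G=1$.

By eq.~(\ref{G}), the function $B'(x,t_0)-m_0B(x-x_0,t_0)$ has no pole in the lower half-plane. It vanishes by (c). Uniqueness for the initial value problem of eq.~(\ref{NLSE}) extends the equality to all times, which completes the proof.

\end{document}
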